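\documentclass[a4paper,reqno,10pt,oneside]{amsart}
\usepackage{amsmath,amssymb,geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}

\begin{document}

\title{Symmetry of the Green function for the $p$-Laplace equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all domains of $\R^n$ on which the Green function of the $p$-Laplacian, $p\neq2$, is symmetric. Up to sets of zero capacity, they are the whole space for $p<n$, and the M\"obius images of a ball or of the complement of a $k$-plane, $1\le k\le n-2$, for $p=n$. There are none for $p>n$. For $p=n\ge3$ even symmetry up to a multiplicative constant can fail.
\end{abstract}

\maketitle

\section{Introduction}

The Green function of the Laplacian satisfies $G(x,y)=G(y,x)$ on every domain. The $p$-Laplace operator $\Delta_pu=\operatorname{div}(|\nabla u|^{p-2}\nabla u)$, $1<p<\infty$, also has a Green function, by the work of Serrin \cite{Ser}, Kichenassamy and V\'eron \cite{KiVe} and Holopainen \cite{Hol}, but no Green identity relates two different poles. We are concerned with the question of when this function is symmetric.

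Let $n\ge2$, $\omega_n=|B_1(0)|$, $\beta=\frac{p-n}{p-1}$ and
$$\Gamma(t)=-\frac{t^\beta}{\beta}\quad\hbox{if }p\ne n,\qquad \Gamma(t)=-\log t\quad\hbox{if }p=n.$$
We also write $\Gamma(x)=\Gamma(|x|)$. On a smooth bounded domain $U\subset\R^n$ the Green function $G_U(\cdot,y)$ solves
\begin{equation}\label{green}
-\Delta_pG=n\omega_n\delta_y\hbox{ in }U,\qquad G=0\hbox{ on }\partial U.
\end{equation}
For $p>n$ we mean the weak solution in $W^{1,p}_0(U)$. For $p\le n$ we mean the unique solution that is $p$-harmonic in $U\setminus\{y\}$ and differs from $\Gamma(\cdot-y)$ by a bounded function, see Theorem 2.1 in \cite{KiVe}. On an arbitrary domain $\Omega$, $G_\Omega$ is the increasing limit of $G_{U_j}$ along an exhaustion by smooth domains $U_j\subset\subset\Omega$. It is finite off the diagonal exactly when $p<n$ or $\R^n\setminus\Omega$ has positive Sobolev $p$-capacity, and then $\Omega$ is called \emph{Greenian}. We say that $G_\Omega$ is \emph{symmetric} if $G_\Omega(x,y)=G_\Omega(y,x)$ for all $x\ne y$.

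Janfalk \cite{Jan} deduced from conformal invariance that the Green function of a ball is symmetric for $p=n$, and showed that it is not for large $p$. Garofalo and Phuc \cite[Remark 1.5]{GaPh} record the general question as largely unsettled. Our main result answers it for $p=n$, with no assumption on the boundary. Set
$$\Sigma_k=\R^n\setminus(\R^k\times\{0\})\quad\hbox{for }1\le k\le n-2,\qquad \Sigma_{n-1}=\{x_n>0\}.$$

\begin{thm}\label{thm1}
Let $p=n\ge3$ and let $\Omega\subset\R^n$ be a Greenian domain. Then $G_\Omega$ is symmetric if and only if a M\"obius transformation maps $\Omega$ onto $\Sigma_k\setminus E$, for some $1\le k\le n-1$ and some relatively closed set $E\subset\Sigma_k$ of zero $n$-capacity.
\end{thm}

The domains with $k\le n-2$ are dense in $\R^n$, and $E$ has empty interior. Janfalk's example is therefore the only bounded one:

\begin{cor}\label{cor1}
Let $p=n\ge3$ and let $\Omega$ be a bounded domain equal to the interior of its closure. Then $G_\Omega$ is symmetric if and only if $\Omega$ is a ball.
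\end{cor}

This is much more rigid than the situation for the pluricomplex Green function, which is symmetric on all bounded convex domains \cite{Lem}, although not on all strictly pseudoconvex ones \cite{BeDe}. For the remaining exponents only the trivial example is left.

\begin{thm}\label{thm2}
Let $n\ge2$, $p\notin\{2,n\}$ and let $\Omega\subset\R^n$ be a Greenian domain. Then $G_\Omega$ is symmetric if and only if $p<n$ and $\R^n\setminus\Omega$ has zero $p$-capacity, in which case $G_\Omega(x,y)=\Gamma(x-y)$.
\end{thm}

A weaker property is \emph{quasi-symmetry}: $G_\Omega(x,y)\le C\,G_\Omega(y,x)$ for some $C=C(\Omega)$. Hirata \cite{Hir} related it to the decay of $p$-harmonic measure. On this basis Lundstr\"om and Vasilis \cite{LuVa} showed that it fails in planar $C^{1,1}$ domains for $1<p<2$; see \cite{LMTW} for the decay exponent in higher dimensions. This approach compares exponents at a smooth boundary, and gives no obstruction for $p=n$, where the ball is symmetric. Nevertheless we have:

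\begin{thm}\label{thm3}
Let $p=n\ge3$. There is a domain $\Omega$, obtained from $B_1(0)\setminus\{0\}$ by removing a sequence of disjoint closed balls converging to $0$, such that
$$\sup_{x\ne y}\frac{G_\Omega(x,y)}{G_\Omega(y,x)}=+\infty.$$
\end{thm}

The proofs of Theorems \ref{thm1} and \ref{thm2} take place at the pole, where
$$G_\Omega(y+z,y)=\Gamma(z)+R(y)+\langle b(y),z\rangle+o(|z|).$$
Here $R$ is the Robin function, and for $p=n$ the function $e^R$ is the conformal radius, see \cite{Flu}. Symmetry forces $\nabla R=2b$, whereas a Pohozaev identity gives $\nabla R=\kappa b$ with
\begin{equation}\label{kappa}
\kappa=\frac{p(n+p-2)}{n(p-1)}=2+\frac{(p-2)(p-n)}{n(p-1)}.
\end{equation}
Thus $R$ is constant unless $p=2$ or $p=n$. For $p=n\ge3$ the obstruction appears at order $|z|^3$. After a M\"obius normalization, the terms of the expansion that are not determined by $R$ and $b$ can be separated from the others by their homogeneity or their angular dependence. What remains is an overdetermined third order system for $e^{2R}$, which can be integrated.

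In Section 2 we prove the expansions at the pole. Theorem \ref{thm1} is proved in Section 3 and Theorem \ref{thm2} in Section 4. Section 5 derives Theorem \ref{thm3} from Corollary \ref{cor1} by a gluing construction.

\section{Behavior near the pole}

We use the comparison principle and Harnack's inequality freely, together with the following facts from \cite{HKM}.
\begin{itemize}
\item A nonnegative subsolution $w$ in a ball $2B$ satisfies $\sup_Bw^\gamma\le C|B|^{-1}\int_{2B}w^\gamma$ for each $\gamma>0$.
\item A relatively closed set of zero capacity does not disconnect a domain, and is removable for bounded $p$-harmonic functions.
\item Regularity of a boundary point for the Dirichlet problem is a local property, and the irregular points form a set of zero capacity (Kellogg property).
\end{itemize}
Moreover, $p$-harmonic functions satisfy interior $C^{1,\eta}$ estimates \cite{Dib,Tol}, and so are smooth where their gradient does not vanish.

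Two solutions with the same pole, in the sense of \eqref{green}, are ordered in a bounded open set if they are ordered on its boundary. For $p>n$ this is the weak comparison principle. For $p\le n$, add a constant to make both positive and multiply the larger one by $1+\epsilon$. In particular $G_\Omega$ increases with $\Omega$. By removability and comparison,
\begin{equation}\label{polar}
G_{\Omega\setminus E}=G_\Omega\quad\hbox{if $E$ is relatively closed and has zero capacity.}
\end{equation}
Extend $G(\cdot,y)=G_\Omega(\cdot,y)$ by zero outside $\Omega$ and set $M(y,\rho)=\sup_{\partial B_\rho(y)}G(\cdot,y)$. Comparison gives
\begin{equation}\label{bracket}
0\le G(x,y)-\Gamma(x-y)+\Gamma(\rho)\le M(y,\rho)\qquad\hbox{for }0<|x-y|\le\rho.
\end{equation}
The lower bound requires $B_\rho(y)\subset\Omega$, while the upper bound holds for every $\rho>0$. Testing \eqref{green} on $U_j$ with a truncation of the solution and letting $j\to\infty$, we also get
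\begin{equation}\label{energy}
\int_{\R^n}|\nabla\min\{G(\cdot,y),k\}|^p\le n\omega_nk\qquad\forall\,k>0.
\end{equation}

These facts contain the finiteness criterion stated in the Introduction. If $p<n$, then $G\le\Gamma$. If $p\ge n$ and $\R^n\setminus\Omega$ has zero capacity, then $G=G_{\R^n}\equiv+\infty$ by \eqref{polar}--\eqref{bracket}. If the capacity is positive, \eqref{energy} and Poincar\'e's inequality give $\int_B\min\{G,k\}^p\le Ck$ on a large ball $B$, so $G\not\equiv+\infty$. In this last case $\partial\Omega$ has positive capacity too, since otherwise $\R^n\setminus\partial\Omega$ would be connected and equal to $\Omega$.

\medskip
The leading behavior at the pole was found in \cite{KiVe,Ser}. Refinements are given in \cite{AnEs,BoAg}, and related expansions at infinity in \cite{AvBr}. We need uniformity in the pole and the exact form of some coefficients, so we give a full proof by the classical method of separation of variables.

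Write $z=t\theta$ with $\theta\in S=\mathbb S^{n-1}$, and $D=t\partial_t$. The notation $f=\OO(t^\nu)$ means that $f$ is smooth and that each derivative $D^j\nabla_S^lf$ is bounded by $C_{jl}t^\nu$ for $0<t\le t_0$. Let
$$\LL=(p-1)D(D+\beta)+\Delta_S,$$
and let $\mu_k^-\le0\le\mu_k$ be the roots of $(p-1)\mu(\mu+\beta)=k(k+n-2)$. Notice that $\mu_0=\max\{0,-\beta\}$ and $\mu_1=1-\beta$.

\begin{pro}\label{linear}
Let $\mu,\nu>0$ with $\nu\ne\mu_k$ for all $k$. If $v=\OO(t^\mu)$ and $\LL v=\OO(t^\nu)$, then
$$v=\sum_{0<\mu_k<\nu}t^{\mu_k}Y_k(\theta)+\OO(t^\nu),$$
where $Y_k$ is a spherical harmonic of degree $k$. The $Y_k$ and the remainder are bounded in terms of $n,p,\mu,\nu,t_0$ and the constants in the hypotheses.
\end{pro}

\begin{proof}
On harmonics of degree $k$ we have $\LL=(p-1)(D-\mu_k)(D-\mu_k^-)$. If $\mu_k<\nu$, invert each factor $D-a$ by $f\mapsto t^a\int_0^ts^{-a-1}f(s)\,ds$. This gives a solution of the projected equation which is $\OO(t^\nu)$. It differs from the projection of $v$ by a homogeneous solution tending to $0$ with $t$, that is, by $t^{\mu_k}Y_k$, with $Y_k=0$ if $\mu_k=0$.

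Let $l$ be the first index with $\mu_l>\nu$, let $w$ be the projection of $v$ onto the degrees $k\ge l$, and put $\phi(t)=\|w(t,\cdot)\|_{L^2(S)}$. Where $\phi>0$, the Cauchy--Schwarz inequality gives
$$(p-1)D(D+\beta)\phi-l(l+n-2)\phi\ge-Ct^\nu.$$
The operator on the left sends $t^\nu$ to a negative multiple of $t^\nu$. Hence for large $K$ the function $\phi-Kt^\nu$ has no positive interior maximum, is negative at $t_0$, and tends to $0$ as $t\to0$. So $\phi\le Kt^\nu$, and $w=\OO(t^\nu)$ by interior elliptic estimates in the variables $(\log t,\theta)$.
\end{proof}

\begin{pro}\label{first}
Let $B_\rho(y)\subset\subset\Omega$ and $M(y,\rho)\le M$. There exist $R(y)\in\R$, $b(y)\in\R^n$ and $\sigma>0$ such that
\begin{equation}\label{exp1}
G(y+z,y)=\Gamma(z)+R(y)+\langle b(y),z\rangle+\OO(t^{1+\sigma}).
\end{equation}
The numbers $\sigma$, $t_0$ and the bounds on $R(y)$, $b(y)$ and the remainder depend only on $n,p,\rho,M$.
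\end{pro}

\begin{proof}
Put $u(z)=G(y+z,y)$. We first claim that
\begin{equation}\label{start}
|u-\Gamma-R|\le Ct^{\beta+\mu}\qquad\hbox{for }0<t\le\rho/2,
\end{equation}
with some $\mu>0$ and $|R|\le C$. For $p<n$ this is \eqref{bracket}, with $R=0$ and $\mu=-\beta$. For $p\ge n$ we may assume that $\Omega$ is smooth and bounded, since the estimate passes to the limit along an exhaustion. Set
$$f=u-\Gamma,\quad\Gamma_c=\Gamma+c\quad\hbox{if }p=n,\qquad f=\frac{u(0)-u}{t^\beta},\quad\Gamma_c=u(0)-ct^\beta\quad\hbox{if }p>n,$$
and let $m_-(t)$, $m_+(t)$ be the minimum and maximum of $f$ on $\partial B_t(0)$. Comparison with the functions $\Gamma_c$ gives $m_-(t)\le f\le m_+(t)$ in $B_t(0)\setminus\{0\}$. By \eqref{bracket} it follows that $|f|\le C$, and then $|\nabla u|\le Ct^{\beta-1}$ for $t\le\rho/2$. If $p>n$, comparison of $u$ with $\Gamma$ plus a constant shows that $u(0)$ lies between the extreme values of $u-\Gamma$ on $\partial B_t(0)$, that is,
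\begin{equation}\label{between}
m_-(t)\le1/\beta\le m_+(t).
\end{equation}

Take $c=m_+(t)$. In both cases $|\nabla\Gamma_c|$ is comparable to $t^{\beta-1}$ on $\{t/4<|z|<t\}$. On this annulus $u-\Gamma_c$ has one sign and solves a linear equation in divergence form, whose matrix has eigenvalues comparable to $(|\nabla u|+|\nabla\Gamma_c|)^{p-2}$. The equation is thus uniformly elliptic, and Harnack's inequality on $\partial B_{t/2}(0)$ gives
$$m_+(t)-m_-(t/2)\le C\,[m_+(t)-m_+(t/2)].$$
Therefore $(m_+-m_-)(t/2)\le(1-C^{-1})(m_+-m_-)(t)$, and $f$ converges at $0$ with a power rate. For $p>n$ the limit is $1/\beta$ by \eqref{between}. This proves \eqref{start}.

Let $v=t^{-\beta}(u-\Gamma-R)$. The functions $u_t(x)=\Gamma(x)+|x|^\beta v(tx)$ are $p$-harmonic in $\{1/2<|x|<2\}$ and $|u_t-\Gamma|\le Ct^\mu$. By the $C^{1,\eta}$ estimates and interpolation, $|\nabla u_t|$ is bounded away from zero on a smaller annulus for $t\le t_0$. Schauder estimates, applied first to $u_t$ and then to $u_t-\Gamma$, yield $v=\OO(t^\mu)$. Since
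$$\nabla u=t^{\beta-1}\big[(-1+\beta v+Dv)\theta+\nabla_Sv\big],$$
the equation $t^n\Delta_pu=0$ takes the form $\LL v=\mathcal N(v)$. Here $\mathcal N$ does not depend on $t$, is a smooth function of $v$ and its first and second derivatives in $(\log t,\theta)$, and vanishes to second order at $0$. So $\LL v=\OO(t^{2\mu})$.

Apply Proposition \ref{linear} with an admissible $\nu\in(\frac32\mu,2\mu)$. The term $k=0$ occurs only for $p<n$. It is then a multiple of $t^{-\beta}$, and we absorb it by changing $R$. Thus $v=\OO(t^{\min\{\nu,\mu_1\}})$, and after finitely many steps $v=\OO(t^{\mu_1})$. A last application with $\nu=\mu_1+\sigma<\min\{2\mu_1,\mu_2\}$ gives \eqref{exp1}, since $\beta+\mu_1=1$.
\end{proof}

In the conformal case we go up to third order.

\begin{pro}\label{third}
Let $p=n\ge3$. There exist $\sigma'>0$ and a finite set $\Lambda\subset[0,3]$ containing $0,1,2,3$, both depending only on $n$, such that under the assumptions of Proposition \ref{first}
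\begin{equation}\label{exp3}
G(y+t\theta,y)+\log t=\sum_{\mu\in\Lambda}t^\mu h_\mu(y,\theta)+O(t^{3+\sigma'}),
\end{equation}
with coefficients and remainder bounded in terms of $n,\rho,M$. Writing $b=b(y)$, we have $h_0=R(y)$, $h_1=\langle b,\theta\rangle$ and
\begin{equation}\label{coeff}
h_2=\tfrac12|b|^2-\langle b,\theta\rangle^2+Y(y,\theta),\qquad
h_3=\tfrac43\langle b,\theta\rangle^3-|b|^2\langle b,\theta\rangle+W(y,\theta).
\end{equation}
Here $Y(y,\cdot)$ is odd. If $Y(y,\cdot)=0$, then $W(y,\cdot)$ is orthogonal in $L^2(S)$ to all odd polynomials of degree at most $3$.
\end{pro}

\begin{proof}
Now $\mu_k^2=\frac{k(k+n-2)}{n-1}$. Since $n\ge3$,
\begin{equation}\label{roots}
\sqrt k<\mu_k<k\quad\hbox{for }k\ge2,\qquad\mu_3<\mu_4<2\mu_2.
\end{equation}
Consider the M\"obius change of variable
$$w=\frac{z+|z|^2b}{1+2\langle b,z\rangle+|b|^2|z|^2},\qquad-\log|w|=-\log|z|+\tfrac12\log\big(1+2\langle b,z\rangle+|b|^2|z|^2\big),$$
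and define $v$ by $G(y+z,y)=-\log|w|+R(y)+v(w)$. For the moment let $(t,\theta)$ be the polar coordinates of $w$. By \eqref{exp1}, $v=\OO(t^{1+\sigma})$. By conformal invariance $-\log t+v$ is $n$-harmonic on the cylinder with coordinates $(\log t,\theta)$. Denoting by $\nabla_c,\Delta_c$ the operators of the cylinder, this reads
\begin{equation}\label{cyl}
\LL v=2Dv\,\Delta_cv+(n-2)D|\nabla_cv|^2-|\nabla_cv|^2\Delta_cv-(n-2)\nabla_c^2v(\nabla_cv,\nabla_cv).
\end{equation}

The term $tY_1$ is absent from $v$, so Proposition \ref{linear} gives first $v=\OO(t^{\mu_2})$ and then, by \eqref{roots}, $v=t^{\mu_2}Y_2+\OO(t^{\mu_3})$. Inserting this in \eqref{cyl},
$$\LL v=t^{2\mu_2}Q(\theta)+\OO(t^{\mu_2+\mu_3}),$$
where $Q$ is a linear combination of $Y_2^2$ and $|\nabla_SY_2|^2$. So $Q$ is a sum of harmonics of degrees $0,2,4$. As $2\mu_2>\mu_4$, there is a function $Z$ of the same type with $\LL(t^{2\mu_2}Z)=t^{2\mu_2}Q$. Since $\mu_2+\mu_3>\sqrt2+\sqrt3>3$, Proposition \ref{linear} applied to $v-t^{2\mu_2}Z$ gives, for small $\sigma'>0$,
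$$v=\sum_{k\ge2,\ \mu_k\le3}t^{\mu_k}Y_k+t^{2\mu_2}Z+O(t^{3+\sigma'}).$$

We return to $z=t\theta$. Each term $|w|^\mu F(w/|w|)$ in this expansion has $\mu>\sqrt2$ and equals $t^\mu[F(\theta)+t\tilde F(\theta)+O(t^2)]$, with $\tilde F$ linear in $F$. This gives \eqref{exp3}, after decreasing $\sigma'$. The explicit terms in $h_1,h_2,h_3$ are the Taylor coefficients of $\frac12\log(1+2t\langle b,\theta\rangle+t^2|b|^2)$.

It remains to see what $v$ contributes at integer orders. We have $2\mu_2>2$, and by \eqref{roots} the equality $\mu_k=2$ forces $k=3$. So $Y=Y_3$ if $\mu_3=2$, which happens for $n=7$, and $Y=0$ otherwise. If $Y=0$, the only possible contributions at order $t^3$ are the even function $Z$, when $2\mu_2=3$, and a harmonic $Y_k$ with $\mu_k=3$, which forces $k\ge4$. Both are orthogonal to the odd polynomials of degree at most $3$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

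We begin with two consequences of symmetry, stated for all $p$ since they are also needed in Section 4.

\begin{pro}\label{local}
Let $G=G_\Omega$ be symmetric. Then $R\in C^1(\Omega)$ and $\nabla R=2b$. If $p=n\ge3$, then $R$ is smooth, and $q=e^{2R}$, $s=|\nabla q|^2/(4q)$ satisfy
\begin{equation}\label{system}
\partial_{ijk}q=\delta_{ij}\partial_ks+\delta_{jk}\partial_is+\delta_{ik}\partial_js\qquad\hbox{in }\Omega.
\end{equation}
\end{pro}

\begin{proof}
Off the diagonal $G$ is $p$-harmonic in each variable. Harnack's inequality in each variable shows that $G$ is locally bounded there, and the gradient estimate shows that it is jointly continuous. Hence \eqref{exp1} and \eqref{exp3} hold uniformly for $y$ in compact subsets of $\Omega$. Their coefficients are continuous in $(y,\theta)$, being successively locally uniform limits of continuous functions.

Let $H(x,y)=G(x,y)-\Gamma(x-y)$ and $\varphi\in C_0^\infty(\Omega)$. For small $t>0$, the integral
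$$\int H(y+t\theta,y)\,\varphi\big(y+\tfrac t2\theta\big)\,dy=\int H\big(x+\tfrac t2\theta,x-\tfrac t2\theta\big)\,\varphi(x)\,dx$$
is an even function of $\theta$. The same is then true for each coefficient of its expansion in $t$. Write $\partial_\theta=\langle\theta,\nabla_y\rangle$. By \eqref{exp1}, the coefficient of $t$ is the distribution $\langle b,\theta\rangle-\frac12\partial_\theta R$ applied to $\varphi$. It is odd in $\theta$, so it vanishes. Thus $\nabla R=2b$ and $R\in C^1(\Omega)$.

Let $p=n\ge3$ and use \eqref{exp3}. The Taylor expansion of $\varphi$ contains only integer powers of $t$. So the coefficient of $t^l$, $l=2,3$, is given by the distribution
$$F_l=\sum_{j=0}^l\frac{(-1)^j}{2^jj!}\,\partial_\theta^jh_{l-j}.$$
The odd part of $F_2$ is $Y$, hence $Y\equiv0$. By \eqref{coeff} and $b=\frac12\nabla R$ we then find $F_3=W+\frac1{24}P$, where
$$P=\partial_\theta^3R+3\,\partial_\theta\big[(\partial_\theta R)^2\big]+4(\partial_\theta R)^3-|\theta|^2\Big(\tfrac32\partial_\theta|\nabla R|^2+3|\nabla R|^2\partial_\theta R\Big).$$
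The function $\theta\mapsto P(\varphi)$ is a homogeneous cubic polynomial. It is orthogonal in $L^2(S)$ to the even function $F_3(\varphi)$, and to $W(\varphi)$ by Proposition \ref{third}. So it is orthogonal to itself, and $P=0$.

Polarizing this identity and taking a trace, we get $\Delta\partial_iR=\operatorname{div}V_i(\nabla R)+f_i(\nabla R)$ in distributions, with $V_i,f_i$ polynomial. Since $\nabla R$ is continuous, Calder\'on--Zygmund estimates make it H\"older continuous, and Schauder estimates then make it smooth. Finally $s=q|\nabla R|^2$, and differentiation gives
$$\partial_\theta^3q-3|\theta|^2\partial_\theta s=2qP=0.$$
Polarization yields \eqref{system}.
\end{proof}

\begin{pro}\label{boundary}
Let $G=G_\Omega$ be symmetric. For all $\xi\in\partial\Omega$ outside a set of zero capacity,
$$\lim_{y\to\xi}R(y)=-\infty\quad\hbox{if }p\le n,\qquad\lim_{y\to\xi}R(y)=0\quad\hbox{if }p>n.$$
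\end{pro}

\begin{proof}
By the Kellogg property we may assume that $\xi$ is regular. Fix $x_0\in\Omega$ and $0<\delta<|x_0-\xi|$. For large $C$, all the functions $G_{U_j}(\cdot,x_0)$ lie below the $p$-harmonic function in $\Omega\cap B_\delta(\xi)$ with boundary data $C|x-\xi|$. Hence $G(x_0,y)=G(y,x_0)\to0$ as $y\to\xi$. By Harnack's inequality $g_y=G(\cdot,y)$ tends to $0$ locally uniformly in $\Omega$, and so pointwise in $\R^n$.

Fix $\rho>0$, put $B=B_{3\rho}(\xi)$ and choose a ball $B'\subset\subset B\cap\Omega$. For $y$ close to $\xi$ we have $g_y\le1$ on $B'$. Poincar\'e's inequality for $(\min\{g_y,k\}-1)_+$ and \eqref{energy} give
$$|B\cap\{g_y>k\}|\le Ck^{1-p}\qquad\forall\,k\ge2.$$
With $\gamma=\frac{p-1}2$, the functions $g_y^\gamma$ are therefore uniformly integrable on $B$, and $\int_Bg_y^\gamma\to0$. The zero extension of $G_{U_j}(\cdot,y)$ is a subsolution in $\R^n\setminus\{y\}$. Applying the local supremum estimate and letting $j\to\infty$, we obtain $M(y,\rho)^\gamma\le C\rho^{-n}\int_Bg_y^\gamma\to0$.

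By \eqref{bracket} we have $R(y)\le M(y,\rho)-\Gamma(\rho)$, so $\limsup_{y\to\xi}R(y)\le-\Gamma(\rho)$. Let $\rho\to0$, and note that $R(y)=G(y,y)>0$ if $p>n$.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{thm1})]
For $p=n$ the Green function is M\"obius invariant. Indeed, M\"obius maps preserve $n$-harmonicity and exhaustions, and change $\log|x-y|$ by a function bounded near the pole.

For sufficiency we may thus assume $\Omega=\Sigma_k$, in view of \eqref{polar}. Write $x=(x',x'')\in\R^k\times\R^{n-k}$. With the metric $|x''|^{-2}dx^2$, the domain $\Sigma_k$ is isometric to $\mathbb H^{k+1}\times\mathbb S^{n-k-1}$ if $k\le n-2$, and to $\mathbb H^n$ if $k=n-1$. Any two points are exchanged by an isometry, since this holds in each factor. Such an isometry is a conformal map of $\Sigma_k$ onto itself, hence M\"obius by Liouville's theorem. So $G$ is symmetric.

Conversely, let $G_\Omega$ be symmetric. Differentiating \eqref{system} in $x_l$ and using the symmetry in $k,l$, we get
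$$\delta_{jk}\partial_{il}s+\delta_{ik}\partial_{jl}s=\delta_{jl}\partial_{ik}s+\delta_{il}\partial_{jk}s.$$
Summing over $j=k$ gives $n\,\partial_{il}s=\delta_{il}\Delta s$. Taking the divergence shows that $\Delta s$ is constant. As $\Omega$ is connected, $s=a|x|^2+\langle d,x\rangle+\hbox{const}$ for some $a\in\R$, $d\in\R^n$. Then \eqref{system} gives
\begin{equation}\label{quartic}
q=\frac a4|x|^4+\frac12|x|^2\langle d,x\rangle+q_2(x),
\end{equation}
with $q_2$ a polynomial of degree at most $2$. We regard $q$ and $s$ as polynomials on $\R^n$, so that $|\nabla q|^2=4qs$ everywhere.

Since $\partial\Omega$ has positive capacity, Proposition \ref{boundary} provides a boundary point at which $q$ vanishes. We may assume that the origin was chosen at this point. Then $\nabla q(0)=0$ as well, and $q_2(x)=\langle Ax,x\rangle$ for a symmetric matrix $A$. Let $\iota(x)=x/|x|^2$. The domain $\hat\Omega=\iota(\Omega)\subset\R^n$ is Greenian and has a symmetric Green function. Since $|\iota x-\iota y|=|x-y|/(|x||y|)$, its Robin function is $\hat R(x)=R(\iota x)+2\log|x|$. By \eqref{quartic},
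$$\hat q(x)=e^{2\hat R(x)}=|x|^4q(\iota x)=\frac a4+\frac12\langle d,x\rangle+\langle Ax,x\rangle.$$
The third derivatives of $\hat q$ vanish. So \eqref{system}, applied in $\hat\Omega$, shows that $|\nabla\hat q|^2/(4\hat q)$ is a constant $c\ge0$:
\begin{equation}\label{eikonal}
\big|2Ax+\tfrac12d\big|^2=4c\,\hat q(x).
\end{equation}

The polynomial $\hat q$ is positive in $\hat\Omega$. By Proposition \ref{boundary} it vanishes on $\partial\hat\Omega$ outside a set of zero capacity, while $\partial\hat\Omega$ has positive capacity. Hence $\hat q$ is not constant and $c>0$. The quadratic and linear terms in \eqref{eikonal} give $A^2=cA$ and $Ad=cd$. Thus $\Pi=A/c$ is a nonzero orthogonal projection, and
$$\hat q(x)=c\,\Big|\Pi\Big(x+\frac d{4c}\Big)\Big|^2=c\operatorname{dist}(x,L)^2$$
for an affine subspace $L$ of dimension $k\le n-1$.

It follows that $\hat\Omega$ lies in a component $\Sigma$ of $\R^n\setminus L$, and that $\partial\hat\Omega\setminus L$ has zero capacity. As points have zero $n$-capacity, $k\ge1$. The set $E=\Sigma\cap\partial\hat\Omega$ does not disconnect $\Sigma$, and $\hat\Omega$ is open and closed in $\Sigma\setminus E$. Therefore $\hat\Omega=\Sigma\setminus E$, and $\Sigma$ is congruent to $\Sigma_k$.
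\end{proof}

\section{The non-conformal case}

Evaluating a Pohozaev identity on small spheres is a known way to extract information from a quasilinear singularity; see for instance \cite{Esp}, where the identity for dilations is used. We combine the identity for translations with a variation of the pole. No symmetry is assumed in the next result.

\begin{pro}\label{poho}
Let $\Omega$ be Greenian, $y\in\Omega$ and $|e|=1$. With $\kappa$ as in \eqref{kappa}, for small $|\tau|$ we have
\begin{equation}\label{subdiff}
R(y+\tau e)\ge R(y)+\kappa\tau\langle b(y),e\rangle-C\tau^2.
\end{equation}
\end{pro}

\begin{proof}
Assume first that $\Omega$ is smooth and bounded. Put $y'=y+\tau e$, $g=G(\cdot,y)$ and $\tilde g=G(\cdot,y')$. With $t_0$ from Proposition \ref{first}, choose $\chi\in C_0^\infty(B_{t_0}(y))$ equal to $1$ on $B_{t_0/2}(y)$. For small $\tau$ define $w$ by $w(x+\tau\chi(x)e)=g(x)$. Then $w=0$ on $\partial\Omega$ and $w(y'+z)=g(y+z)$ for small $z$.

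On $\partial B_\epsilon(y)$ the flux density $-|\nabla g|^{p-2}\langle\nabla g,\theta\rangle$ is positive for small $\epsilon$. Its integral does not depend on $\epsilon$, so by \eqref{exp1} it is exactly $n\omega_n$. The same holds for $\tilde g$ at $y'$. Integrating by parts, we find as $\epsilon\to0$
\begin{align*}
\int_{\Omega\setminus B_\epsilon(y)}|\nabla g|^p&=n\omega_n[\Gamma(\epsilon)+R(y)]+o(1),\\
\int_{\Omega\setminus B_\epsilon(y')}|\nabla\tilde g|^p&=n\omega_n[\Gamma(\epsilon)+R(y')]+o(1),\\
\int_{\Omega\setminus B_\epsilon(y')}|\nabla\tilde g|^{p-2}\langle\nabla\tilde g,\nabla(w-\tilde g)\rangle&=n\omega_n[R(y)-R(y')]+o(1).
\end{align*}
The convexity of $|\cdot|^p$ then gives
\begin{equation}\label{convex}
\int_{\Omega\setminus B_\epsilon(y')}|\nabla w|^p-\int_{\Omega\setminus B_\epsilon(y)}|\nabla g|^p\ge(p-1)n\omega_n[R(y)-R(y')]+o(1).
\end{equation}
After a change of variables, only the support of $\nabla\chi$ contributes to the left-hand side. This side is therefore independent of $\epsilon$ and equals
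$$\tau\int\langle X,\nabla\chi\rangle+O(\tau^2),\qquad X=|\nabla g|^pe-p|\nabla g|^{p-2}\langle\nabla g,e\rangle\nabla g.$$

In $B_{t_0}(y)\setminus\{y\}$ the function $g$ is smooth with $\nabla g\neq0$, and $\operatorname{div}X=0$. So $\int\langle X,\nabla\chi\rangle=-\int_{\partial B_\epsilon(y)}\langle X,\theta\rangle$. On this sphere $\nabla g=-\lambda\theta+b+o(1)$, where $b=b(y)$ and $\lambda=\epsilon^{\beta-1}\to+\infty$. Hence
$$\langle X,\theta\rangle=(1-p)\lambda^p\langle e,\theta\rangle+p\lambda^{p-1}\big[\langle b,e\rangle+(p-2)\langle b,\theta\rangle\langle e,\theta\rangle\big]+o(\lambda^{p-1}).$$
The first term has zero mean and $\lambda^{p-1}=\epsilon^{1-n}$. Letting $\epsilon\to0$, we get
$$\int\langle X,\nabla\chi\rangle=-p(n+p-2)\,\omega_n\langle b,e\rangle,$$
and \eqref{subdiff} follows from \eqref{convex}. The constant $C$ and the range of $\tau$ depend only on the data $n,p,\rho,M$ of Proposition \ref{first} at $y$.

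For general $\Omega$, apply this to an exhaustion $U_j$. At each fixed pole those data can be chosen independent of $j$, for large $j$. The uniform expansion \eqref{exp1} and the convergence $G_{U_j}\to G$ then give $R_j\to R$ and $b_j\to b$ pointwise, and \eqref{subdiff} passes to the limit.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{thm2})]
If $p<n$ and $\R^n\setminus\Omega$ has zero capacity, then $G_\Omega(x,y)=G_{\R^n}(x,y)=\Gamma(x-y)$ by \eqref{polar}.

Conversely, let $G_\Omega$ be symmetric. By Proposition \ref{local}, $R$ is $C^1$ and $\nabla R=2b$. Using \eqref{subdiff} with both signs of $\tau$, we also get $\nabla R=\kappa b$. Since $\kappa\ne2$ by \eqref{kappa}, $R$ is constant, and the constant is positive if $p>n$. By Proposition \ref{boundary} this is possible only if $\partial\Omega$ has zero capacity. Then $\R^n\setminus\Omega=\partial\Omega$, and $p<n$ because $\Omega$ is Greenian.
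\end{proof}

\section{Failure of quasi-symmetry}

Let $p=n\ge3$. We call a domain in $\R^n\cup\{\infty\}$ \emph{round} if its complement is a nonempty finite union of pairwise disjoint M\"obius images of the closed unit ball. A round domain is M\"obius equivalent to a smooth bounded one. This defines its Green function also when it contains $\infty$, and then $G(x,\infty)=\log|x|+O(1)$ as $|x|\to\infty$. By \eqref{polar}, deleting the point $\infty$ does not change $G$. The next result shows that the ratios $G(x,y)/G(y,x)$ multiply when two round domains are glued.

\begin{pro}\label{glue}
Let $\Omega_1,\Omega_2$ be round domains with Green functions $G_1,G_2$. Assume that $0\in\Omega_1$, $\infty\notin\overline{\Omega}_1$ and $\infty\in\Omega_2$, $0\notin\overline{\Omega}_2$. For small $\epsilon>0$ the domain $\Omega_1\cap\epsilon\Omega_2$ is round, and its Green function $G^\epsilon$ satisfies
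$$|\log\epsilon|\,G^\epsilon(\epsilon c,a)\to G_2(c,\infty)\,G_1(0,a),\qquad|\log\epsilon|\,G^\epsilon(a,\epsilon c)\to G_1(a,0)\,G_2(\infty,c)$$
as $\epsilon\to0$, for all $a\in\Omega_1\setminus\{0\}$ and $c\in\Omega_2\setminus\{\infty\}$.
\end{pro}

\begin{proof}
The complement of $\epsilon\Omega_2$ lies in a ball $B_{C\epsilon}(0)\subset\subset\Omega_1$. So the domain is round, and
$$G_{\Omega_1\setminus\overline{B_{C\epsilon}(0)}}\le G^\epsilon\le G_1.$$
The left-hand side increases to $G_{\Omega_1\setminus\{0\}}=G_1$. Hence $G^\epsilon(\cdot,a)\to G_1(\cdot,a)$ locally uniformly in $\Omega_1\setminus\{0,a\}$.

Given $\tau\in(0,\frac12)$, choose $B_\delta(0)\subset\subset\Omega_1\setminus\{a\}$ such that $|G_1(\cdot,a)-G_1(0,a)|\le\tau G_1(0,a)$ on $\partial B_\delta(0)$. On this sphere $G_2(x/\epsilon,\infty)=|\log\epsilon|+O(1)$. For small $\epsilon$ we therefore have
$$(1-2\tau)\,G_2\Big(\frac x\epsilon,\infty\Big)\le\frac{|\log\epsilon|\,G^\epsilon(x,a)}{G_1(0,a)}\le(1+2\tau)\,G_2\Big(\frac x\epsilon,\infty\Big)$$
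on $\partial B_\delta(0)$. The three functions are $n$-harmonic in $B_\delta(0)\cap\epsilon\Omega_2$ and vanish on the rest of its boundary. So the inequalities hold at $x=\epsilon c$, which proves the first limit.

The M\"obius map $x\mapsto\epsilon\,\iota(x)$ sends the domain to $\iota(\Omega_2)\cap\epsilon\,\iota(\Omega_1)$, and the points $a,\epsilon c$ to $\epsilon\,\iota(a),\iota(c)$. The second limit thus follows from the first.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{thm3})]
Let $\Theta$ be the supremum of $G(x,y)/G(y,x)$ over all round domains and all pairs of distinct points. A spherical shell is round, so $\Theta>1$ by Corollary \ref{cor1}. A round domain with two marked points $(x,y)$ is M\"obius equivalent both to some $(\Omega_1;0,a)$ and to some $(\Omega_2;c,\infty)$ as in Proposition \ref{glue}. Then
$$\lim_{\epsilon\to0}\frac{G^\epsilon(\epsilon c,a)}{G^\epsilon(a,\epsilon c)}=\left(\frac{G(x,y)}{G(y,x)}\right)^2.$$
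Hence $\Theta\ge\Theta^2$, and so $\Theta=+\infty$.

Sending a third point of the domain to $\infty$, we find for each $j$ a finite union $K_j\subset\R^n$ of disjoint closed balls and points $x_j,y_j$ with
$$G_{\R^n\setminus K_j}(x_j,y_j)>j\,G_{\R^n\setminus K_j}(y_j,x_j).$$
By exhaustion, there is an open ball $B^j\supset K_j\cup\{x_j,y_j\}$ such that the inequality still holds with $G_{B^j\setminus K_j}$ on the left. After translations and dilations we may assume that the balls $B^j$ have disjoint closures in $B_1(0)\setminus\{0\}$ and converge to $0$. The domain
$$\Omega=B_1(0)\setminus\Big(\{0\}\cup\bigcup_jK_j\Big)$$
satisfies $B^j\setminus K_j\subset\Omega\subset\R^n\setminus K_j$. By monotonicity of the Green function, $G_\Omega(x_j,y_j)>j\,G_\Omega(y_j,x_j)$ for all $j$.
\end{proof}

\end{document}
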